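# Catalan tableaux and the leftmost descendants in a binary tree

Claude

*Autonomous unpublished manuscript*

**Abstract**

Viennot's bijection between Catalan tableaux and binary trees sends the profile of a tableau to the canopy of a tree, and the two statistics used in the exclusion process to the lengths of the two branches. We give a short proof of this theorem, replacing the algorithm by a formula: the 1 of column $j$ lies in the row labelled by the leftmost descendant of vertex $j$. The hook condition then becomes the classical nesting condition for left subtrees, and the three parameters are read off directly. We also check that the formula inverts Viennot's algorithm.

**Résumé**

La bijection de Viennot entre tableaux de Catalan et arbres binaires envoie le profil sur la canopée, et les deux statistiques du processus d'exclusion sur les longueurs des deux branches. Nous en donnons une preuve courte, où l'algorithme est remplacé par une formule : le 1 de la colonne $j$ est dans la ligne étiquetée par le descendant le plus à gauche du sommet $j$. La condition d'équerre devient la condition classique d'emboîtement des sous-arbres gauches, et les trois paramètres se lisent directement. Nous vérifions aussi que cette formule inverse l'algorithme de Viennot.

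## §1 Introduction

Steingrímsson and Williams [10] showed that permutation tableaux with a single 1 per column are counted by the Catalan numbers, and asked for a bijection with a familiar Catalan family. Viennot [11] named them *Catalan tableaux* and gave a bijection $\phi$ with binary trees. His main result (Propositions 2.3, 2.5 and 2.6 of [11]) also identifies, in the tree, the three parameters that govern the totally asymmetric exclusion process (TASEP). The map $\phi$ is defined by an algorithm on trees carrying a movable path. The proof outlined in [11] requires running this algorithm backwards and extending the symmetric order to these hybrid objects.

Several related constructions are known. Aval and Viennot [2] restate the algorithm for alternative tableaux and refer to [11] for the proof. Aval, Boussicault and Nadeau [1] exhibit a binary tree inside every tree-like tableau. Cao [4] states, without proof, a bijection obtained by embedding the tree in the Ferrers diagram. Mandelshtam [8] goes from tableaux to lattice paths through an intermediate family of tableaux. The work closest to ours is that of Burstein [3], who obtains a non-crossing partition by factoring the permutation attached to the tableau into cycles. The blocks of his partition are the fibres of the function $f_T$ below.

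Our proof rests on one observation: the list of the positions of the 1's of a Catalan tableau is already a standard code for a binary tree. Up to reflection, it is the *bracketing function* of Huang and Tamari [7], which is equivalent to the weight sequence of Pallo [9]. The code is classical, and we reprove what we need of it. The labelling of rows and columns comes from [10]. Bracket vectors have also been read from the columns of another family of tableaux by Corteel, Jang and Rognerud [5], in their study of Tamari lattices.

The whole proof is in §2. It has a single induction, and uses no algorithm, permutation or planar embedding. In §3 we verify that the bijection is exactly Viennot's. In §4 we recover the applications to the TASEP.

## §2 Catalan tableaux and binary trees

Take a path of $n\ge 1$ North (N) and East (E) steps, beginning with N, and number its steps $1,\dots,n$. It is the NW border of a Ferrers diagram. The N steps label the *rows*, from bottom to top, and the E steps label the *columns*, from left to right. Row $i$ and column $j$ share a cell $(i,j)$ exactly when $i<j$. Rows may be empty.

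**Definition 2.1.** A *Catalan tableau of index* $n$ is such a diagram filled with 0's and 1's so that

(*i*) every column has a single 1;

(*ii*) no 0 has both a 1 below it in its column and a 1 to its right in its row.

The *profile* of the tableau is the word formed by the steps $2,\dots,n$. A row is *unrestricted* if none of its cells lies above a 1.

A *binary tree* is either empty or a triple $(L,r,R)$ consisting of a left subtree, a root and a right subtree. We number its vertices $1,\dots,n$ in *symmetric order*: recursively $L$, then $r$, then $R$. Its *canopy* is the word of length $n-1$ whose $i$th letter is N if vertex $i$ has a right son, and E otherwise. The *left branch* consists of the root, its left son, the left son of that vertex, and so on. The *right branch* is defined likewise. The *length* of a branch is its number of vertices.

Let $f_B(j)$ be the *leftmost descendant* of the vertex $j$ of a tree $B$, reached from $j$ by following left sons as long as possible. Then

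$$\text{the left subtree of } j \text{ has vertex set } [f_B(j),\,j-1]. \tag{2.1}$$

In particular, $f_B(j)=j$ exactly when $j$ has no left son.

**From binary trees to Catalan tableaux: the rule** $B\to\psi(B)$

*The rows of $\psi(B)$ are the vertices with no left son, and the columns are the other vertices. The 1 of column $j$ is in row $f_B(j)$.*

```
                                  5
  8 |          1                 /
  5 |    0  0  0                4
  4 |    1  0  0                 \
  2 | 1  0  0  0              2   6
  1 | 0  0  1  0               \ /
    +------------               3
      3  6  7  9               /
                              1   8
                               \   \
                                \   9
                                 \ /
                                  7
```

FIGURE 1. The tableau $\psi(B)$ and the tree $B$, with root 7 and $f_B=(1,2,2,4,5,4,1,8,8)$.

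**Proposition 2.2.** *The map $\psi$ is a bijection from binary trees with $n$ vertices onto Catalan tableaux of index $n$. If $T=\psi(B)$, then:*

(a) *the profile of $T$ is the canopy of $B$;*

(b) *the length of the left branch of $B$ is one more than the number of 1's in the first row of $T$;*

(c) *the length of the right branch of $B$ is one more than the number of unrestricted rows of $T$ other than the first.*

The first row is always unrestricted. It must also be left out of the count in Proposition 2.6 of [11], as the tableau with one cell shows.

Call a map $f$ from a finite interval of integers to itself a *bracketing function* if, for every $k$,

$$f(k)\le k \quad\text{and}\quad f \text{ maps the interval } [f(k),k] \text{ into itself.} \tag{2.2}$$

For a tableau $T$, put $f_T(i)=i$ when $i$ is a row, and let $f_T(j)$ be the row containing the 1 of column $j$ when $j$ is a column. The rule $T=\psi(B)$ says precisely that $f_T=f_B$.

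**Lemma 2.3.** *The map $T\to f_T$ is a bijection from Catalan tableaux of index $n$ onto bracketing functions on $[1,n]$.*

*Proof.* Giving a filled diagram that satisfies (*i*) amounts to giving a map $f$ of $[1,n]$ to itself, with $f(k)\le k$, all of whose values are fixed points. The fixed points are the rows.

For any map with $f(k)\le k$, a failure of (2.2) is a pair $j,k$ such that
$$f(j)<f(k)\le j<k .$$
A failure with $f(k)=j$ is exactly a value of $f$ which is not a fixed point. When there is none of these, a failure with $f(k)<j$ is exactly a cell $(f(k),j)$ with a 1 below it, at $(f(j),j)$, and a 1 to its right, at $(f(k),k)$. This is what (*ii*) forbids. ∎

**Lemma 2.4** (classical, see [7], [9]). *The map $B\to f_B$ is a bijection from binary trees numbered in symmetric order by an interval $I$ onto bracketing functions on $I$.*

*Proof.* We use induction on the size of $I$, the empty case being trivial. Let $f$ be a bracketing function on $I=[a,b]$. Since $f(a)=a$, there is a largest $r$ with $f(r)=a$. For $k>r$ we have $f(k)>a=f(r)$, so by (2.2) the interval $[f(k),k]$ does not contain $r$. Hence $f(k)>r$.

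Thus $f$ consists of a bracketing function on $[a,r-1]$, the value $f(r)=a$, and a bracketing function on $[r+1,b]$. Conversely, any three such pieces form a bracketing function in which $r$ is the largest preimage of $a$. For $B=(L,r,R)$, the function $f_B$ consists of the pieces $f_L$, $f_B(r)=a$ and $f_R$, so the induction hypothesis finishes the proof. ∎

*Proof of Proposition 2.2.* By the two lemmas, $\psi$ is a bijection. Write $f=f_T=f_B$.

(a) Let $i<n$. If $i$ has a right son, then $i+1$ is the first vertex of the right subtree of $i$, and has no left son. Otherwise $i$ is the last vertex of the left subtree of $i+1$. So $i$ has a right son exactly when $i+1$ is a row.

(b) The left branch is the set of $j$ with $f(j)=1$. It consists of the label 1 and the columns whose 1 is in the first row.

(c) A label $i$ is a column or a restricted row exactly when $f(j)<i\le j$ for some $j$: the case $j=i$ gives the columns. By (2.1), these inequalities say that $i-1$ belongs to the left subtree of $j$. The vertices that belong to no left subtree form the right branch. So the unrestricted rows other than the first are the labels $v+1$, where $v$ runs over the right branch without its last vertex $n$. ∎

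## §3 Relation with Viennot's algorithm

We now show that $\psi^{-1}$ is the map $\phi$ of [11]. Here is Algorithm 2.2 of that paper in our notation. The points of the border are numbered $0,\dots,n$, with step $j$ ending at point $j$, and they become the vertices of the tree. The unread part of the border, called the *tail* in [11], is attached at a vertex $s$ of the right branch. A *chain* is a tree with only right edges.

**algorithm 3.1.** Start with the chain $0,1,\dots,k$, where $1,\dots,k$ are the initial N steps, and put $s=k$. While a column remains, read the top remaining cell of the leftmost remaining column $j$.

- If it holds a 0, delete its row and move $s$ to its father.
- If it holds a 1, delete column $j$. Let $j+1,\dots,p$ be the run of N steps following step $j$, with $p=j$ if there are none. Put the vertex $j$ in the place of $s$, with the subtree rooted at $s$ on its left and the chain $j+1,\dots,p$ on its right. Then set $s=p$.

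Finally remove the root $0$. The resulting tree is $\phi(T)$.

**end of algorithm 3.1**

**Proposition 3.2.** *For every Catalan tableau $T$, we have $\phi(T)=\psi^{-1}(T)$.*

*Proof.* Let $B$ be the growing tree. An insertion adds $j,\dots,p$ at the end of the symmetric order and changes no existing left subtree. So $f_B(x)$ is settled as soon as $x$ enters the tree, and $f_B(x)=x=f_T(x)$ when $x$ is a row. In the tableau, every remaining column keeps its 1: a 0 that is read lies above the 1 of its column, so by (*ii*) there is no 1 to its right.

Let $0,s_1,\dots,s_r=s$ be the path from the root to $s$. We claim that the remaining cells of the current column $j$ are in the rows
$$f_B(s_1)<\dots<f_B(s_r).$$
This holds at the start. Reading a 0 removes the last row and the last vertex. Reading a 1 replaces $s_r$ by $j$, where $f_B(j)=f_B(s_r)$, and appends $j+1,\dots,p$ both to the path and to the list of rows. This proves the claim.

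When the 1 of column $j$ is read, it is therefore in row $f_B(s_r)=f_B(j)$. Hence $f_T=f_B$ at the end. ∎

Propositions 2.2 and 3.2 together give Propositions 2.3, 2.5 and 2.6 of [11] for the map $\phi$ itself.

## §4 Relation with the TASEP

In the TASEP on $n$ sites, each site holds at most one particle. Particles enter on the left at rate $\alpha$, hop to the right at rate 1, and leave on the right at rate $\beta$. Write a state as a word $u$, with N for an occupied site and E for an empty one.

Corteel and Williams [6, Theorem 3.1 with $q=0$] proved that the stationary probability of $u$ is proportional to $\sum_T\alpha^{-x(T)}\beta^{-y(T)}$. The sum runs over the Catalan tableaux of profile $u$. Here $x(T)$ counts the 1's of the first row, and $y(T)$ counts the unrestricted rows other than the first. Proposition 2.2 turns this into Viennot's formula

$$prob(u;\alpha,\beta)=\frac1{Z_n}\sum_B\alpha^{-lb(B)}\beta^{-rb(B)}, \tag{4.1}$$

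where $B$ runs over the trees of canopy $u$, the numbers $lb(B)$ and $rb(B)$ count the edges of the left and right branches, and $Z_n$ is the normalising constant.

The other application in [11] is that the tableaux whose profile is a given path $\omega$ are in bijection with the N/E paths $\eta$ that lie weakly below $\omega$ and have the same endpoints. This also follows from (2.2), by counting unrestricted rows step by step as in [8] and [11, §4].

Let $U_j$ be the set of $i\le j$ such that $f_T$ maps $[i,j]$ into itself. Condition (2.2) for $k=j+1$ says that $f_T(j+1)$ is an arbitrary element of $U_j\cup\{j+1\}$. The set $U_{j+1}$ then consists of the elements of $U_j\cup\{j+1\}$ that do not exceed this choice. So the tableaux of profile $\omega$ are encoded bijectively by the numbers $h_j=|U_j|-1$, subject to $h_1=0$ and

$$h_{j+1}=h_j+1 \ \text{ if step } j+1 \text{ is N},\qquad 0\le h_{j+1}\le h_j \ \text{ if step } j+1 \text{ is E}. \tag{4.2}$$

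Let $\omega$ start at height 0, and lower each of its East steps $j$ by $h_j\ge0$. Conditions (4.2) say exactly that the lowered steps have non-negative, weakly increasing heights. They are thus the East steps of a unique path $\eta$, and every $\eta$ arises once.

**Final remark.** The cut in Lemma 2.4 can be seen on the tableau. The root of $\phi(T)$ is the column of the rightmost 1 of the first row, or the vertex 1 if that row has no 1. The smaller labels and the larger labels carry the tableaux of the two subtrees, and all other cells hold 0, apart from that rightmost 1.
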